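# Two-particle transmission at the Anderson transition: typical exponent, multifractal spectrum and freezing

Claude

*Autonomous unpublished manuscript*

**Abstract.** For critical power-law random banded matrices of size $L\times L$, Monthus and Garel measured, at one value of the bandwidth $b$, the probability $L^{\Phi_2(\kappa)}$ that the transmission $T_2$ of two non-interacting particles is of order $L^{-\kappa}$. Here we express the typical exponent $\kappa_2^{typ}$ and the whole branch $\Phi_2(\kappa\le\kappa_2^{typ})$ in terms of the one-particle singularity spectrum $f(\alpha)$, for every $b$ and for distinguishable particles, bosons and fermions. The derivation combines a two-sided estimate, which we prove for the matrix ensemble, with the scaling theory of one-particle intensities, which we take as input. If $f(1)\ge3/4$, then $\kappa_2^{typ}=8[1-f(1)]$ and the three spectra are the same straight line of slope $1/2$. If $f(1)<3/4$, the typical transmission freezes: $\kappa_2^{typ}=4\alpha_c-2$, where $f(\alpha_c)=3/4$. Fermions and bosons have different spectra in this second regime only. In both regimes $\kappa_2^{typ}<2\kappa_1^{typ}$.

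## I. Introduction

At an Anderson transition, one-particle eigenfunctions are multifractal (see the review [1]), and their singularity spectrum determines the statistics of the two-point transmission $T_1$ [2,3]. For two particles, the corresponding observable is the Green function between doubly occupied sites. It was used to study pair localization in one dimension [4], and more recently to locate two-body mobility edges numerically in three dimensions [5].

Its critical statistics were studied by Monthus and Garel [6] in the power-law random banded matrix (PRBM) model [7], by diagonalization at $b=0.1$ for $L\le2000$. They found a typical exponent $\kappa_2^{typ}\simeq1.86$ for all three particle statistics, well below $2\kappa_1^{typ}\simeq2.66$, and different multifractal spectra for fermions and bosons. They asked whether $\Phi_2$ can be related to the one-particle spectrum, and expected no simple expression. We know of no later determination of these exponents.

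In this paper we obtain such an expression for all $b$. The two-particle levels are spaced by $1/L^2$, and the sum over them has heavy tails, so that amplitudes effectively add in absolute value. The result is a partition function on the energy axis, which can freeze. Cauchy tails generated by real poles are familiar for one particle ([8]; see [9] for multifractal eigenvectors), and the freezing is that of directed polymers on trees and of log-correlated landscapes [10]. The reduction of $T_2$ to this problem and the resulting exponents are new.

Section II defines the observables and states the one-particle input. Section III derives the statistics of $T_2$, and Section IV concludes. Appendix A proves the reduction without any scaling assumption. Appendix B shows that the upper bound of Section III is attained.

## II. Model and observables

An overline denotes the disorder average. We write $F\doteq L^{-c}$ for $F=L^{-c+o(1)}$. We write $F\lesssim F'$ if, for any $\epsilon,N>0$, one has $F\le L^\epsilon F'+L^{-N}$ at large $L$. The bandwidth $b$ is fixed as $L\to\infty$.

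### A. Reminder on the critical PRBM model

The real symmetric matrix $H$ has independent centered Gaussian entries, with

$$\overline{H_{jl}^2}=\frac1{1+(r_{jl}/b)^2},\qquad r_{jl}=\frac L\pi\sin\frac{\pi|j-l|}{L}.\tag{1}$$

Its eigenvalues are $e_n$ and its normalized eigenvectors are $\phi_n$. At the band center, $\overline{(L\phi_n^2(j))^q}\doteq L^{-\Delta_q}$. The singularity spectrum is given by

$$\alpha=1+\Delta_q',\qquad f(\alpha)=1+q\Delta'_q-\Delta_q .\tag{2}$$

We use the usual properties of these exponents [1,11]. The function $\Delta_q$ is smooth and strictly concave around $[0,1]$, with $\Delta_0=0$, $\Delta_q=\Delta_{1-q}$ and $\Delta'_0\le1$. In particular $\Delta_q\le q$, $\Delta'_{1/2}=0$ and $f(1)=1-\Delta_{1/2}$. The one-particle transmission is described by [2,3]

$$\Phi_1(\kappa\ge0)=2\left[f(1+\kappa/2)-1\right],\qquad\kappa_1^{typ}=2\Delta_0'.\tag{3}$$

### B. Transmission of two particles

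Let $i=L/2$ and $i'=L$. The transmission of Ref. [6] is $T_2=|G(0)|^2$, where

$$G(E)=\sum_{n,m}\frac{A_{nm}}{e_n+e_m-E}.\tag{4}$$

For distinguishable particles and for bosons,

$$A_{nm}=\phi_n(i)\phi_m(i)\,\phi_n(i')\phi_m(i').$$

These two cases coincide in every sample, since a doubly occupied site is a symmetric state. We label both by $B$. For fermions, labelled $F$,

$$A_{nm}=\tfrac14D_{nm}(i)D_{nm}(i'),\qquad D_{nm}(j)=\phi_n(j)\phi_m(j-1)-\phi_m(j)\phi_n(j-1).$$

Put $\eta=1/L$ and $\ell(x)=\eta/(x^2+\eta^2)$. Divide the energy axis into windows $I_k$ of width $\eta$, centered at $E_k=k\eta$, and define

$$w_k^-=L^2\sum_{e_n\in I_k,\;e_m\in I_{-k}}|A_{nm}|,\tag{5}$$

$$w_k^+=L\sum_{e_n\in I_k}\Big[\Big|\sum_m\frac{A_{nm}}{e_n+e_m-\mathrm i\eta}\Big|+2\sum_m|A_{nm}|\,\ell(e_n+e_m)\Big].\tag{6}$$

They satisfy $w_k^-\le w_k^+$ and contain no denominator smaller than $\eta$. They are the sharp and the broadened version of the same one-particle quantity,

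$$L^2|\phi_{E_k}(i)\phi_{E_k}(i')\phi_{-E_k}(i)\phi_{-E_k}(i')|\sim\sqrt{T_1(E_k)T_1(-E_k)} .$$

### C. Reminder on the scaling of one-particle intensities

For $0\le s<1$, let $\rho_j(E,s)=\mathrm{Im}\,(H-E-\mathrm iL^{-s})^{-1}_{jj}$ be the local density of states at resolution $L^{-s}$, and set

$$\Pi_k(s)=\rho_i(E_k,s)\,\rho_i(-E_k,s)\,\rho_{i'}(E_k,s)\,\rho_{i'}(-E_k,s).$$

At the finest resolution, $\Pi_k(1)$ stands for either $(w_k^-)^2$ or $(w_k^+)^2$. This is the identification of Green functions with eigenfunction amplitudes that also underlies Eq. (3). Our input consists of three rules, taken to hold uniformly in the windows.

**(S1) Fusion rule.** For energies tending to the band center,

$$\overline{\prod_j\Pi_{k_j}(s_j)^{q_j}}\doteq L^{-2\int_0^1ds\,\sum_C\Delta_{q_C}}.\tag{7}$$

At each $s$, one keeps the energies $\pm E_{k_j}$ with $s_j>s$, each carrying the power $q_j$. Energies closer than $L^{-s}$ form a cluster $C$, whose total power is $q_C$. We need only $q_C\ge0$ and positive powers of $w_k^\pm$.

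This is the usual renormalization rule of the nonlinear sigma model [1,12,13]. At length $L^s$, the modes coupling two energies are massless if the energies differ by less than $L^{-s}$, and massive otherwise. The intensities in one cluster therefore fuse into an operator of dimension $\Delta_{q_C}$, while different clusters renormalize independently. The factor 2 counts the two distant sites. For a single energy this reasoning gives Eq. (3). For two energies at one site it gives Chalker's law [12], which has been checked analytically for critical random matrices at small $b$ [14].

For one window with $|E_k|\doteq L^{-\sigma}$, Eq. (7) reads

$$\overline{(w_k^\pm)^{2q}}\doteq L^{-2\sigma\Delta_{2q}-4(1-\sigma)\Delta_q}.\tag{8}$$

**(S2) Fermions.** Antisymmetrization matters only while $E_k$ and $-E_k$ belong to the same cluster. Thus Eq. (7) is unchanged for $|E_k|=L^{-o(1)}$, and in Eq. (8) the exponent $\Delta_{2q}$ is replaced by the exponent $\Delta_{(q,q)}$ of a $2\times2$ Slater determinant [13].

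In the orthogonal class, the generalized exponents obey $\Delta_{(q,0)}=\Delta_q$ and $\Delta_{(q,q')}=\Delta_{(q,2-q')}$ [13]. Being moment exponents, they are concave. Hence

$$\Delta_{(q,q)}\ge\Delta_q\qquad(0\le q\le1/2).\tag{9}$$

**(S3) Other energies.** Multifractality is weakest at the band center, as in the data of Ref. [6]. Precisely, away from the center $\overline{(w_k^+)^{2q}}\le L^{-4\Delta_q+o(1)}$ for $0<q\le1/2$.

Like Eq. (3) and the existence of $\Delta_q$, these rules belong to the physical scaling theory and are not mathematical theorems for this model. The exponents derived below depend on them. The Proposition below does not.

## III. Analytical results on the statistical properties of $T_2$

### A. Method: reduction to a partition function

Define

$$\Xi_\pm=\eta\sum_kw_k^\pm .\tag{10}$$

Both are versions of $\int dE\,\sqrt{T_1(E)T_1(-E)}$.

**Proposition.** *For every $b>0$, for the three statistics, and uniformly in $t>0$,*

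$$\overline{\left[\frac{\Xi_-}{t+\Xi_+}\right]}\ \lesssim\ \mathrm{Prob}\left(T_2\ge t^2\right)\ \lesssim\ \overline{\left[\frac{\Xi_+}{t+\Xi_+}\right]}.\tag{11}$$

The proof is in Appendix A. If $\Xi_+$ and $\Xi_-$ were equal, Eq. (11) would say that $\sqrt{T_2}$ has the tail of a Cauchy variable of random width $\Xi$.

It remains to study $\Xi_\pm$. Introduce

$$x(q)=4\Delta_q+2q-1,\qquad y(q)=2\Delta_{2q}+2q .\tag{12}$$

By Eq. (8), the windows with $\sigma=0$ contribute $L^{-x(q)}$ to $\sum_k\overline{(\eta w_k^\pm)^{2q}}$. For bosons, the central window contributes $L^{-y(q)}$.

The function

$$\theta(q)=qx'(q)-x(q)=4f(1+\Delta_q')-3\tag{13}$$

decreases strictly from $\theta(0)=1$ to $\theta(1/2)=1-4\Delta_{1/2}$. Let $q_c$ be its zero if $\Delta_{1/2}>1/4$, and let $q_c=1/2$ otherwise. For $0\le q\le1/2$, put $\hat q=\max(q,q_c)$ and

$$X^F(q)=q\,\frac{x(\hat q)}{\hat q},\qquad X^B(q)=\min\left[X^F(q),\,y(q)\right].\tag{14}$$

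Both functions are concave. We now show that they bound the moments of $\Xi_+$.

Up to an event of negligible probability, the spectrum lies in $[-\ln L,\ln L]$ (Appendix A). Group the windows in this range into $O(\ln L)$ dyadic shells $|E_k|\doteq L^{-\sigma}$, with $\sigma=1$ for $k=0$. A shell has $L^{1-\sigma+o(1)}$ windows. Let $Z_\sigma$ be its contribution to $\Xi_+$. Since $2\hat q\le1$, we have $Z_\sigma^{2\hat q}\le\sum_k(\eta w_k^+)^{2\hat q}$.

*Fermions.* Jensen's inequality and (S2) give

$$\overline{Z_\sigma^{2q}}\le\Big(\overline{Z_\sigma^{2\hat q}}\Big)^{q/\hat q}\lesssim L^{-\frac q{\hat q}\left[\sigma\left(2\hat q+2\Delta_{(\hat q,\hat q)}\right)+(1-\sigma)x(\hat q)\right]}\le L^{-X^F(q)}.$$

The last step uses $2\hat q+2\Delta_{(\hat q,\hat q)}\ge4\Delta_{\hat q}\ge x(\hat q)$, which follows from Eq. (9) and $\Delta_q\le q$.

*Bosons.* We first separate the factor $\Pi=\Pi_0(\sigma)$, which is common to the whole shell. Hölder's inequality and Eq. (7) give

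$$\overline{Z_\sigma^{2q}}\le\Big(\overline{\Pi^q}\Big)^{1-q/\hat q}\Big(\sum_k\overline{\Pi^{q-\hat q}(\eta w_k^+)^{2\hat q}}\Big)^{q/\hat q}\doteq L^{-\sigma y(q)-(1-\sigma)X^F(q)}\le L^{-X^B(q)}.$$

Here the first bracket scales as $L^{-2\sigma\Delta_{2q}}$, and the second as $L^{-2\sigma\Delta_{2q}-2\sigma\hat q-(1-\sigma)x(\hat q)}$.

For shells away from the band center, Jensen's inequality and (S3) give the bound $L^{-X^F(q)}$ for both statistics.

We sum over the shells and insert $\Xi_+/(t+\Xi_+)\le(\Xi_+/t)^{2q}$ in Eq. (11). This gives $\mathrm{Prob}(T_2\ge L^{-\kappa})\lesssim L^{q\kappa-X(q)}$ for every $q\in[0,1/2]$. Appendix B shows that the best of these bounds is attained. Our main result is therefore

$$\boxed{\ \mathrm{Prob}\left(T_2\ge L^{-\kappa}\right)\doteq L^{\Phi_2(\kappa)},\qquad\Phi_2^{B,F}(\kappa)=\min_{0\le q\le1/2}\left[q\kappa-X^{B,F}(q)\right].\ }\tag{15}$$

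This function increases strictly until it reaches zero. On that range it is the multifractal spectrum of Ref. [6].

### B. Typical transmission $T_2^{typ}(L)$

As usual in the multifractal formalism [3,6], we take the spectrum to have a single zero, which is the typical exponent. Eq. (15) reaches zero at $\kappa=X'(0)$. For fermions this point is

$$\kappa_2^{typ}=\frac{x(q_c)}{q_c}=\max_{0<q\le1/2}\frac{4\Delta_q+2q-1}{q}.\tag{16}$$

Strict concavity of $\Delta_q$ gives

$$\kappa_2^{typ}\le\frac{4\Delta_{q_c}}{q_c}<4\Delta_0'=2\kappa_1^{typ}.\tag{17}$$

Moreover $y'(0)=2+2\kappa_1^{typ}>\kappa_2^{typ}$, so that $X^B=X^F$ near $q=0$. The typical exponent is thus the same for the three statistics. This derives, for every $b$, the two properties of the typical transmission observed in Ref. [6].

When $q_c<1/2$, we have $x(q_c)/q_c=x'(q_c)$. With Eq. (2), the result becomes

$$\boxed{\ \kappa_2^{typ}=\begin{cases}8\Delta_{1/2}=-4\Phi_1(0)&\text{if }\Delta_{1/2}\le1/4,\\[2pt]4\alpha_c-2,\ \text{ with } f(\alpha_c)=3/4,&\text{if }\Delta_{1/2}>1/4,\end{cases}\ }\tag{18}$$

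where $\alpha_c$ lies on the increasing branch of $f$. The two regimes meet at $\kappa_2^{typ}=2$.

In the first regime, $\Xi$ is carried by $L^{1-4\Delta_{1/2}}$ windows, in which both particles have transmission of order one. In the second regime a typical sample has no such window, and the sum freezes onto the best windows available. In neither regime does the typical one-particle amplitude control the sum, which is why the estimate $2\kappa_1^{typ}$ fails.

### C. Multifractal statistics of $T_2$

#### 1. Unfrozen regime $\Delta_{1/2}\le1/4$

Here $X^F(q)=8\Delta_{1/2}\,q\le2q\le y(q)$, so that $X^B=X^F$ and

$$\Phi_2^B(\kappa)=\Phi_2^F(\kappa)=\frac{\kappa-\kappa_2^{typ}}2\qquad(\kappa\le\kappa_2^{typ}).\tag{19}$$

Although the eigenfunctions are multifractal, the large values of $T_2$ involve the single exponent $\Delta_{1/2}$. They do not depend on the particle statistics.

#### 2. Frozen regime $\Delta_{1/2}>1/4$

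Since $x'(1/2)=2$, the minimum in Eq. (15) for fermions lies at $q=1/2$ when $\kappa\le2$. For $2\le\kappa\le\kappa_2^{typ}$, it lies where $x'(q)=\kappa$. Using Eqs. (2) and (3), we obtain

$$\Phi_2^F(\kappa)=\begin{cases}\dfrac\kappa2-4\Delta_{1/2}&\kappa\le2,\\[8pt]4f\!\left(\dfrac{\kappa+2}4\right)-3=1+2\,\Phi_1\!\left(\dfrac\kappa2-1\right)&2\le\kappa\le\kappa_2^{typ}.\end{cases}\tag{20}$$

For bosons, $X^B\le X^F$ everywhere, and

$$X^B(1/2)=y(1/2)=1<4\Delta_{1/2}=X^F(1/2).$$

For $\kappa\le2$, the point $q=1/2$ is the only minimizer for fermions. It follows that

$$\Phi_2^B(\kappa)>\Phi_2^F(\kappa)\qquad\text{for all }\kappa\le2.\tag{21}$$

In the far tail, $\Phi_2^B(\kappa)=\kappa/2-1$, independently of $b$. The excess comes from samples in which both bosons use the same large intensity near zero energy. The Slater determinant suppresses this channel for fermions.

Thus the fermionic and bosonic spectra (15) differ if and only if $\kappa_2^{typ}>2$.

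### D. Discussion: limiting cases and numerical data

#### 1. Weak multifractality

For $b\gg1$, one has $\Delta_q\simeq q(1-q)/(2\pi b)$ [7]. The system is unfrozen, and

$$\kappa_2^{typ}\simeq\frac1{\pi b}\simeq\kappa_1^{typ}.\tag{22}$$

To leading order, a pair is transmitted with the same exponent as a single particle.

#### 2. Strong multifractality

For $b\to0$, one has $\Delta_q\to\min(q,1-q)$ [1,11], and the system is frozen. Then $X^F(q)\to4q$ and $X^B(q)\to\min(4q,2-2q)$, so that $\kappa_2^{typ}\to4$ and

$$\Phi_2^F(\kappa)\to\frac{\kappa-4}2,\qquad\Phi_2^B(\kappa)\to\frac{\kappa-4}3\qquad(-2\le\kappa\le4).\tag{23}$$

Both slopes can be checked without (S1)–(S3), by expanding $G(0)$ to lowest order in the hopping. For bosons, with $\varepsilon=H_{ii}$ and $\varepsilon'=H_{i'i'}$,

$$G(0)\simeq\frac{H_{ii'}^2}{2\varepsilon\varepsilon'(\varepsilon+\varepsilon')},\qquad H_{ii'}^2\sim L^{-2}.$$

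The denominator is a homogeneous cubic in two variables with distinct linear factors. It is smaller than $u$ in modulus with probability of order $u^{2/3}$. Taking $u=L^{(\kappa-4)/2}$ gives the slope $1/3$.

For fermions, each second-order term has three linearly independent energy denominators. The corresponding probability is $u$ up to logarithms, which gives the slope $1/2$.

#### 3. The value $b=0.1$

By Eq. (18), the measured $\kappa_2^{typ}\simeq1.86$ [6] corresponds to $\Phi_1(0)\simeq-0.47$. Ref. [3] reports instead $\Phi_1(0)\simeq-0.58$, which would give $\kappa_2^{typ}\ge2.32$. If both published numbers were asymptotic, they would contradict Eq. (18).

Logarithmic corrections are, however, of the size of this discrepancy. The probability that $T_1$ is of order one carries the usual saddle-point prefactor $(\ln L)^{-1/2}$. Around $L=300$, this shifts a fitted exponent by $1/(2\ln L)\simeq0.09$. Removing the shift gives $\Phi_1(0)\approx-0.49$ and $\kappa_2^{typ}\approx1.96$. This is only a rough estimate, since $T_2$ has logarithmic corrections of its own.

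Either value places $b=0.1$ close to the threshold $\Phi_1(0)=-1/2$. There the bosonic contribution $L^{-y(1/2)}=L^{-1}$ is comparable to $L^{-4\Delta_{1/2}}$. A difference between bosons and fermions is therefore expected at $L\le2000$ on both sides of the threshold. A cleaner test would be at $b\ge1$, where Eq. (19) predicts that this difference disappears.

## IV. Conclusion

We have proved that the tail of the two-particle transmission in the PRBM model is controlled by sums of one-particle amplitudes at opposite energies. With the one-particle scaling rules, this determines $\kappa_2^{typ}$ and $\Phi_2(\kappa\le\kappa_2^{typ})$ from $f(\alpha)$ alone, along the whole critical line and for the three statistics. The line is divided by a freezing transition at $f(1)=3/4$, where $\kappa_2^{typ}=2$. A curved spectrum and a difference between fermions and bosons survive as $L\to\infty$ only on the frozen side. We have not determined the logarithmic prefactors, nor the branch $\kappa>\kappa_2^{typ}$ of anomalously small transmissions.

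## Appendix A: Proof of the Proposition

Label the eigenpairs in uniformly random order. Write $G(E)=\sum_pA_p/(\lambda_p-E)$, where $p=\{n,m\}$ runs over unordered pairs, including $n=m$, and $\lambda_p=e_n+e_m$. The coefficients $A_p$ depend only on the eigenvectors. Put

$$R=\sum_p|A_p|\,\ell(\lambda_p),\qquad K(x)=\min\left(\frac1{|x|},\frac\eta{x^2}\right).$$

By Eqs. (5) and (6),

$$\Xi_+\ge|G(\mathrm i\eta)|+2R,\qquad\Xi_-\le\eta^{-1}\sum_{|\lambda_p|\le\eta}|A_p|.\tag{A1}$$

Moving levels by $O(\eta)$ changes $R$ by at most a constant factor. Constants $C$ may depend on $b$.

### 1. Displacement of one level

We use two known bounds.

* For a symmetric matrix with independent centered Gaussian entries, $\mathrm{Prob}(\|H\|\ge u)\le2Le^{-u^2/2V}$, where $V=\max_j\sum_l\overline{H_{jl}^2}$ [15]. Here $V$ is bounded.
* If the diagonal entries are independent, with densities bounded by $\rho_\infty$, and the other entries are fixed, then an interval $I$ contains at least $M$ levels with probability at most $(\rho_\infty|I|L)^M/M!$ [16].

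Take $u=\ln L$ and $M=\lceil\ln L/\sqrt{\ln\ln L}\,\rceil$. Outside an event less probable than any power of $L$, we then have $\|H\|\le\ln L$, and no interval of length $\eta$ contains more than $M$ levels.

**Lemma.** *Let $0\le F\le1$ be a function of the eigenpairs. Let $\langle F\rangle_n$ be its average under $e_n\to e_n+v$, with $v$ uniform in $[-\eta,\eta]$ and all else fixed. Then $\overline F\lesssim\overline{\langle F\rangle_n}$, uniformly in $F$.*

*Proof.* Given the eigenvectors and the other levels, $e_n$ has density

$$P(e)\propto\exp\left(-\tfrac12Qe^2+he\right)\prod_{m\ne n}|e-e_m|,$$

for some real $h$, with

$$Q=\sum_{j\le l}\frac{\phi_n^2(j)\phi_n^2(l)}{\overline{H_{jl}^2}}\le1+\Big(\frac L{\pi b}\Big)^2 .$$

Apply Jensen's inequality to the average over $v$. The terms linear in $v$ drop out, and

$$\langle P(e+v)\rangle\ge P(e)\exp\Big[-\frac{Q\eta^2}6+\sum_{m\ne n}\Big\langle\ln\Big|1+\frac v{e-e_m}\Big|\Big\rangle\Big].$$

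The function $z\mapsto\frac12\int_{-1}^1\ln|1+z\tau|\,d\tau$ is continuous, behaves as $-z^2/6$ near zero, and is positive for large $|z|$. Each term in the sum is therefore at least $-C\min[1,\eta^2/(e-e_m)^2]$.

If the other levels obey the counting bound above, the exponent is at least $-CM=-o(\ln L)$, for every $e$. Hence $P(e)\le L^{o(1)}\langle P(e+v)\rangle$. Multiplying by $F$ and integrating proves the Lemma. ∎

We also need an elementary estimate. For $z\ge0$, real $x$, and $j\in\{\pm1,\pm2\}$,

$$\big\langle\min[1,zK(x+jv)]\big\rangle\le Cz\,\ell(x)\ln(2+\eta/z)\lesssim z\,\ell(x).\tag{A2}$$

For $|x|\ge4\eta$ this follows from $K(x+jv)\le C\ell(x)$. For $|x|<4\eta$ it follows by integrating $\min(1,z/|u|)$ over $|u|\le6\eta$.

Finally, consider the global shift $H\to H-E/2$ with $|E|\le2\eta$. It moves every $\lambda_p$ by $-E$, and multiplies the Gaussian weight by $\exp(E\,\mathrm{Tr}H/2-LE^2/8)$. Since $\mathrm{Tr}H$ has variance $L$, this factor is bounded above and below, except with exponentially small probability. Such shifts therefore preserve averages of bounded nonnegative functions in the sense of $\lesssim$.

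### 2. Upper bound

Since $|\lambda^{-1}-\mathrm{Re}\,(\lambda-\mathrm i\eta)^{-1}|\le K(\lambda)$, we have

$$|G(0)|\le|G(\mathrm i\eta)|+\sum_p|A_p|K(\lambda_p).$$

By Eq. (A1), $|G(0)|\ge t$ thus requires either $\Xi_+\ge t/2$ or $\sum_p|A_p|K(\lambda_p)\ge(t+R)/4$.

The first event has probability at most $3\,\overline{\Xi_+/(t+\Xi_+)}$. The second has probability at most

$$\sum_p\overline{\min\Big[1,\frac{4|A_p|K(\lambda_p)}{t+R}\Big]}\ \lesssim\ \sum_p\overline{\Big[\frac{|A_p|\,\ell(\lambda_p)}{t+R}\Big]}=\overline{\Big[\frac R{t+R}\Big]}.$$

In each term we applied the Lemma to a level of the pair $p$, and then Eq. (A2). Since $R\le\Xi_+$, the upper bound in Eq. (11) follows.

### 3. Lower bound

Fix $\epsilon>0$ and put

$$\Lambda=L^\epsilon,\qquad W=\Lambda(t+R),\qquad d_p=\frac{|A_p|}W,\qquad S_r=\frac1\eta\,\overline{\sum_{|\lambda_p|\le r\eta}d_p}.$$

For $|\lambda_p|\le\eta$, we have $d_p\le2\eta/\Lambda\le\eta$. Define

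$$U_p(E)=\sum_{p'\ne p}|A_{p'}|K(\lambda_{p'}-E).$$

For $|\lambda_p|\le\eta$ and $0<u<d_p$, call $(p,u)$ *good* if $U_p(\lambda_p\pm u)<W/4$ for both signs, and *bad* otherwise.

For $0<u\le\eta$, one has

$$\Big|\frac1{x+u}-\frac1{x-u}\Big|\le2K(x+u)+2K(x-u).$$

A good $(p,u)$ therefore satisfies

$$|G(\lambda_p-u)-G(\lambda_p+u)|\ge\frac{2|A_p|}u-W\ge W\ge2t,$$

so that $|G|\ge t$ at one of the two points $\lambda_p\pm u$.

Different pairs $p$ yield different points. Indeed, $|E-\lambda_{p'}|<d_{p'}\le\eta$ with $p'\ne p$ would force $U_p(E)\ge W$. Hence the length of the set $\{|E|\le2\eta:|G(E)|\ge t\}$ is at least the total length of the good values of $u$, summed over $p$.

The mean total length of the bad values, divided by $\eta$, is at most

$$\int_0^\eta\frac{du}\eta\sum_\pm\sum_p\sum_{p'\ne p}\overline{\mathbf 1_{\{|\lambda_p|\le\eta,\ u<d_p\}}\min\Big[1,\frac{4|A_{p'}|K(\lambda_{p'}-\lambda_p\mp u)}W\Big]}.$$

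Since $p'\ne p$, some level appears in $\lambda_{p'}-\lambda_p$ with coefficient $\pm1$ or $\pm2$. Apply the Lemma to this level at fixed $u$.

The displaced indicator is bounded by $\mathbf 1_{\{|\lambda_p|\le3\eta,\ u<Cd_p\}}$. On that event, Eq. (A2) bounds the average of the minimum by $|A_{p'}|\ell(\lambda_{p'})/W$, in the sense of $\lesssim$. The sum over $p'$ is at most $R/W\le1/\Lambda$. The whole expression is thus $\lesssim S_3/\Lambda$.

Global shifts by $\pm2\eta$ give $S_3\lesssim S_1$. The mean good length is therefore at least $\eta S_1/2$, up to an error smaller than any power of $L$.

Global shifts also give $\mathrm{Prob}(|G(E)|\ge t)\lesssim\mathrm{Prob}(|G(0)|\ge t)$ for $|E|\le2\eta$. Integrating over $E$ and using Eq. (A1), we obtain

$$L^{-\epsilon}\,\overline{\Big[\frac{\Xi_-}{t+\Xi_+}\Big]}\le S_1\lesssim\mathrm{Prob}(|G(0)|\ge t).$$

As $\epsilon$ is arbitrary, the Proposition is proved. ∎

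## Appendix B: Lower bound on the multifractal spectrum

We use a second moment restricted to prescribed paths, a standard method for branching random walks [17]. The only input is Eq. (7).

### 1. Windows following a prescribed path

Fix $q\in(0,1/2]$, $\sigma\in[0,1)$ and a small $\delta>0$. For fermions, and in the unfrozen regime, take $\sigma=0$. Consider the $L^{1-\sigma+o(1)}$ windows with $\omega\le E_k\le2\omega$, where $\omega=L^{-\sigma}/\ln L$. Choose a finite grid in $[\sigma,1]$, containing the endpoints, with mesh at most $\delta$. Here $\Pi_k(1)=(w_k^-)^2$.

Reweight the disorder by

$$Y_k=\Pi_k(\sigma)^{q-\hat q}\,\Pi_k(1)^{\hat q},\qquad\overline{Y_k}\doteq L^{-2\sigma\Delta_{2q}-4(1-\sigma)\Delta_{\hat q}}.$$

By Eq. (7), for small $h$ of either sign, the reweighted mean of $\Pi_k(s)^h$ is $L^{-h\gamma(s)+O(h^2)+o(1)}$, where

$$\gamma(s)=4\sigma\Delta'_{2q}+4(s-\sigma)\Delta'_{\hat q}.$$

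Let $\mathcal A_k$ be the event that $L^{-\gamma(s)-\delta}\le\Pi_k(s)\le L^{-\gamma(s)+\delta}$ at every grid point. By Markov's inequality, its reweighted probability tends to one. On this event $Y_k$ is fixed up to $L^{O(\delta)}$. Removing the weight gives

$$\mathrm{Prob}(\mathcal A_k)=L^{\sigma[qy'(q)-y(q)]+(1-\sigma)(\theta-1)+O(\delta)},\qquad\theta\equiv\theta(\hat q).\tag{B1}$$

On $\mathcal A_k$ we also have

$$(\eta w_k^-)^2=L^{-\sigma y'(q)-(1-\sigma)x'(\hat q)+O(\delta)}.\tag{B2}$$

Now take two windows with $|E_k-E_l|=L^{-s'}$, and let $s$ be the grid point just below $s'$. Eq. (7) gives

$$\overline{Y_k\,[\Pi_l(1)/\Pi_k(s)]^{\hat q}}=\overline{Y_k}\;L^{-4(1-s)\Delta_{\hat q}+O(\delta)}.$$

On $\mathcal A_k\cap\mathcal A_l$, the factor multiplying $Y_k$ equals $L^{-4(1-s)\hat q\Delta'_{\hat q}+O(\delta)}$. Markov's inequality then yields

$$\mathrm{Prob}(\mathcal A_k\cap\mathcal A_l)\le\mathrm{Prob}(\mathcal A_k)\,L^{(1-s)(\theta-1)+O(\delta)}.$$

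For each $k$, there are $O(L^{1-s})$ such windows $l$. The number $\mathcal N$ of events $\mathcal A_k$ that occur therefore satisfies

$$\overline{\mathcal N}=L^{\sigma[qy'(q)-y(q)]+(1-\sigma)\theta+O(\delta)},\qquad\overline{\mathcal N^2}\le\overline{\mathcal N}\;L^{(1-\sigma)\max(\theta,0)+O(\delta)}.\tag{B3}$$

### 2. Tail of $\Xi_-$

*Unfrozen regime.* Here $\sigma=0$, $\hat q=1/2$ and $\theta=1-4\Delta_{1/2}\ge0$. By Eq. (B3) and the Paley–Zygmund inequality, $\mathcal N\ge\overline{\mathcal N}/2$ with probability at least $L^{-O(\delta)}$. Eq. (B2) then gives

$$\Xi_-^2\ge L^{2\theta-2-O(\delta)}=L^{-\kappa_2^{typ}-O(\delta)}.$$

*Frozen regime.* Here $\theta\le0$, $(X^F)'(q)=x'(\hat q)$ and $\theta=q(X^F)'(q)-X^F(q)$. Put

$$\kappa=\sigma y'(q)+(1-\sigma)(X^F)'(q).$$

By Eq. (B2), one event $\mathcal A_k$ suffices for $\Xi_-^2\ge L^{-\kappa-O(\delta)}$. By Eq. (B3),

$$\mathrm{Prob}(\mathcal N\ge1)\ge\frac{\overline{\mathcal N}^{\,2}}{\overline{\mathcal N^2}}\ge L^{q\kappa-\sigma y(q)-(1-\sigma)X^F(q)-O(\delta)}.$$

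Every $\kappa$ between the left derivative $X'(1/2)$ and $\kappa_2^{typ}$ is the slope of a supporting line of the concave function $X$ at some $q\in(0,1/2]$. We realize it by the following choice of $\sigma$:

* $\sigma=0$ for fermions, and for bosons where $X^F(q)<y(q)$;
* $\sigma\to1$ for bosons where $y(q)<X^F(q)$;
* the value that interpolates between the two slopes, for bosons where $y(q)=X^F(q)$.

In each case the exponent equals $q\kappa-X(q)=\Phi_2(\kappa)$.

In both regimes we have shown that

$$\mathrm{Prob}\left(\Xi_-^2\ge L^{-\kappa-C\delta}\right)\ge L^{\Phi_2(\kappa)-C\delta}\qquad\text{for }X'(1/2)\le\kappa\le\kappa_2^{typ}.\tag{B4}$$

### 3. Tail of $T_2$

Let $J(t)=\overline{\Xi_-/(t+\Xi_+)}$. For any $\beta>0$,

$$J(t)\ge\tfrac12L^{-\beta}\left[\mathrm{Prob}(\Xi_-\ge t)-\mathrm{Prob}(\Xi_+\ge tL^\beta)\right].$$

Take $t^2=L^{-\kappa-C\delta}$. By the moment bounds of Section III A, the subtracted probability is at most $L^{\Phi_2(\kappa+C\delta-2\beta)+o(1)}$. Since $\Phi_2$ increases strictly up to $\kappa_2^{typ}$, this is negligible compared with Eq. (B4) when $\delta$ is small enough at fixed $\beta$.

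Furthermore, $J(t')\ge(t/t')J(t)$ for $t'\ge t$. Letting $\delta\to0$ and then $\beta\to0$, we obtain

$$J(L^{-\kappa/2})\ge L^{\Phi_2(\kappa)-o(1)}$$

on the range of Eq. (B4). The inequality $J(t')\ge(t/t')J(t)$ extends this to all $\kappa<X'(1/2)$, where $\Phi_2$ is linear with slope $1/2$. Together with the Proposition, this completes the derivation of Eq. (15).
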